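\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cu}{\mathcal{K}}
\newcommand{\ca}{\mathcal{K}_0}
\newcommand{\cb}{\mathcal{C}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\sn}{\mathbb{S}^n}
\numberwithin{equation}{section}

\begin{document}

\title[Centro-affine normal flows for all powers]
{Centro-affine normal flows of arbitrary convex bodies for all powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic behavior of the $p$-flow in $\mathbb{R}^{n+1}$ for every positive power of the centro-affine curvature, in particular for all $0<p\leq\infty$, with no symmetry, pinching or smoothness assumption. A solution either reaches the origin while its volume is still positive, or it shrinks to the origin and, rescaled to fixed volume, converges in the $C^\infty$ topology to an ellipsoid. We find the optimal rate of convergence. Convergence takes place for every origin-symmetric convex body, and for a suitable translate of every convex body. We also show that, up to the symmetries of the flow, there are exactly two compact convex ancient solutions.
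\end{abstract}

\maketitle

\section{Introduction}
Let $n\geq1$ and $N:=n+1$. We write $\cb$ for the space of convex bodies in $\mathbb{R}^{n+1}$ having the origin in their interior, with the Hausdorff metric. A body $K\in\cb$ has support function $s=s_K:\sn\to(0,\infty)$, volume $V(K)$ and polar body $K^\circ$. Its volume product
$$M(K):=V(K)V(K^\circ)$$
is invariant under $GL(N)$. The unit ball is $B$, and $\omega:=V(B)$.

Let $\bar g$ and $\bn$ be the metric and the connection of the round sphere. We call $K$ \emph{smooth} if $s$ is of class $C^\infty$ and the matrix of radii of curvature
$$\rr_{ij}:=\bn_i\bn_js+s\bar g_{ij}$$
is positive definite. In that case the Gauss curvature and the centro-affine curvature are
$$\cu:=\frac1{S_n},\qquad \ca:=\frac{\cu}{s^{n+2}},\qquad\text{where } S_n:=\det\nolimits_{\bar g}\rr_{ij}.$$

The contracting centro-affine normal flows, or $p$-flows, of Stancu \cite{S} are
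\begin{equation}\label{e: flow}
\partial_ts=-s\left(\frac{\cu}{s^{n+2}}\right)^{\beta},\qquad \beta=\frac{p}{n+1+p}>0 .
\end{equation}
We allow every $\beta>0$, that is, $0<p\leq\infty$ as well as $p<-(n+1)$. Theorem \ref{thm: semiflow} below shows that each $K_0\in\cb$ generates a solution $\{K_t\}_{[0,T)}$, defined for as long as the origin remains an interior point. It is the classical solution if $K_0$ is smooth, and the unique limit of classical solutions otherwise. The volume preserving flow is
$$\tilde K_t:=\left(\frac{\omega}{V(K_t)}\right)^{\frac1{n+1}}K_t .$$

For $p=1$, equation \eqref{e: flow} is the affine normal flow. It commutes with translations, and Andrews \cite{A1,A2} proved exponential convergence to an ellipsoid after rescaling about the final point. For $1<p<\infty$, the convergence theorems known to us concern smooth origin-symmetric bodies, and they hold modulo $SL(n+1)$. Ivaki \cite{I1} treated curves. Ivaki and Stancu \cite{IS} proved sequential convergence of $\tilde K_t$ to $B$, modulo $SL(n+1)$, when $1\leq p<\frac{n+1}{n-1}$. Ivaki \cite{I2} reached the same conclusion for $p\geq\frac{n+1}{n-1}$, assuming that $M(K_0)$ is close to $\omega^2$. For $p=\infty$, he proved convergence to an ellipsoid for smooth bodies with centroid at the origin \cite{I4}; that particular flow preserves this condition.

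Our main result covers all powers and all initial bodies.

\begin{thmA}[Main Theorem]
Let $n\geq1$ and $\beta>0$. For each $K_0\in\cb$, the solution $\{K_t\}_{[0,T)}$ of \eqref{e: flow} is of exactly one of the following two types.
\begin{enumerate}
\item[(a)] $M(K_t)\leq\omega^2$ for all $t$. The bodies $K_t$ shrink to the origin and are smooth for $t$ near $T$. There is an ellipsoid $E$ centered at the origin such that, for $t$ near $T$ and all $k$,
\begin{equation}\label{e: rate}
\|s_{\tilde K_t}-s_E\|_{C^k(\sn)}\leq C_k\,(T-t)^{\frac{n+4}{2n+2}}.
\end{equation}
\item[(b)] $M(K_t)\to\infty$, and $K_t$ converges to a convex body of positive volume whose boundary contains the origin.
\end{enumerate}
Every convex body has a translate whose solution is of type \textup{(a)}. If $K_0$ is origin-symmetric, then its solution is of type \textup{(a)}, and \eqref{e: rate} holds with the exponent $\frac{n+5}{n+1}$. Both exponents are optimal for every $n$ and $\beta$.
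\end{thmA}

No subsequences or time-dependent linear maps appear in \eqref{e: rate}. The translation cannot be omitted: any body with $M(K_0)>\omega^2$, such as a ball not centered at the origin, is of type (b). For smooth bodies in the plane we show that the translate is unique (Theorem \ref{thm: plane}). We do not know whether this is so for $n\geq2$. The expanding flows, $-(n+1)<p<0$, are covered by polarity; see the end of Section \ref{sec: conv}.

Ancient solutions were classified by Loftin and Tsui \cite{LT} for $p=1$, and by Ivaki \cite{I3} for origin-symmetric curves. Chen \cite{Ch} remarks that his proof for $p=1$ carries over to origin-symmetric solutions of the flows in \cite{IS}. In the absence of symmetry there is precisely one more solution.

\begin{thmA}[Ancient solutions]
Let $n\geq 1$ and $\beta>0$. Up to translations in time and linear maps, accompanied by the corresponding rescaling of time, equation \eqref{e: flow} has exactly two ancient solutions in $\cb$. One is the shrinking ball centered at the origin. The other is $O(n)$-invariant and of type \textup{(b)}.
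\end{thmA}

The restriction on $p$ in \cite{IS} and the pinching in \cite{I2} both serve to bound the Gauss curvature from below. As in \cite{I4}, we identify the limit shape first, so that this bound is needed only near a ball. Our tool is a quantitative form of Stancu's monotonicity of $M$ which remains valid for non-smooth solutions. It also shows that $M$ can blow up only at positive volume. This gives the dichotomy, and the translation is then found by Brouwer's theorem.

Throughout, $\gamma:=2N\beta$, and $r_-(K):=\min s_K$, $r_+(K):=\max s_K$.

\section{Curvature bounds and the flow of arbitrary convex bodies}
For smooth bodies, \eqref{e: flow} is strictly parabolic, so short time existence, uniqueness and the containment principle hold; see \cite{S}. A map $A\in GL(N)$ multiplies $\ca$ by $(\det A)^{-2}$. Hence $AK_t$ is a solution with respect to the time $|\det A|^{2\beta}t$. The radius of a centered ball evolves by $\rho(t)^\gamma=\rho(0)^\gamma-\gamma t$.

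Put $u:=\ca^\beta$, so that $\partial_ts=-su$. Let $\rr^{ij}$ be the inverse of $\rr_{ij}$ and let $\mathcal H:=\rr^{ij}\bar g_{ij}$ be the mean curvature. Define
$$\Delta f:=\rr^{ij}\big(\bn_i\bn_j(sf)+sf\bar g_{ij}\big)-nf=s\,\rr^{ij}\bn_i\bn_jf+2\rr^{ij}\bn_is\bn_jf$$
and $\mathcal P:=\partial_t-\beta u\Delta$. We have $\partial_t\log S_n=-\Delta u-nu$ and $\Delta(1/s)=\mathcal H-n/s$. Therefore
\begin{equation}\label{e: evol}
\mathcal Pu=\gamma u^2,\qquad \mathcal P\Big(\frac1s\Big)=(1+n\beta)\frac us-\beta u\mathcal H .
\end{equation}

In the next three lemmas, $\{K_t\}_{[0,t_0]}$ is a smooth solution with $0<R_-\leq s\leq R_+$. The first and the third adapt estimates of \cite{IS} to all $\beta>0$, the first by Tso's method \cite{Tso}. The second bounds the speed by the displacement, an idea going back to Smoczyk \cite{Sm} and used in \cite{AMZ,I2}. The version given here needs no Harnack inequality.

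\begin{lemma}[Upper bound on the speed]\label{lem: upper}
There is $C=C(n,\beta,R_\pm)$ such that $u\leq C\big(1+t^{-\frac{n\beta}{1+n\beta}}\big)$.
\end{lemma}
\begin{proof}
Let $q:=2/R_--1/s\in[1/R_-,2/R_-]$ and $\Psi:=u/q$. Note that $\mathcal H\geq n\cu^{1/n}\geq c\Psi^{1/(n\beta)}$. At a spatial maximum of $\Psi$, \eqref{e: evol} gives
$$\partial_t\Psi\leq\frac{\mathcal Pu}{q}-\frac{u\,\mathcal Pq}{q^2}=\Psi^2\Big(\gamma q+\frac{1+n\beta}{s}-\beta\mathcal H\Big)\leq\Psi^2\big(C-c\Psi^{\frac1{n\beta}}\big).$$
The claim follows by comparison with the corresponding ordinary differential equation.
\end{proof}

\begin{lemma}[Lower bound on the speed]\label{lem: lower}
The minimum of $u$ is non-decreasing in time, and for $0<t\leq t_0$,
$$u(z,t)\geq\frac{R_-}{(1+n\beta)\,t}\left(\frac1{s(z,t)}-\frac1{r_-(K_0)}\right).$$
\end{lemma}
\begin{proof}
Let $W:=(1+n\beta)\,tu/R_--1/s$. By \eqref{e: evol}, $\mathcal Pu\geq0$ and $\mathcal PW\geq0$. Since $W\geq-1/r_-(K_0)$ at $t=0$, both claims follow from the maximum principle.
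\end{proof}

\begin{lemma}[Bounds on the principal curvatures]\label{lem: principal}
Suppose in addition that $0<C_1\leq u\leq C_2$, and let $\delta>0$. On $[\delta,t_0]$, the principal curvatures, their reciprocals, and each derivative of $s$ are bounded in terms of $n,\beta,R_\pm,C_1,C_2,\delta$.
\end{lemma}
\begin{proof}
The hypotheses bound $S_n$ above and below. For the principal curvatures it is therefore enough to bound the largest eigenvalue $\lambda$ of $\rr$, and we may assume $n\geq2$. At a point where $\lambda$ attains its spatial maximum, choose an orthonormal frame in which $\rr$ is diagonal and $\rr_{11}=\lambda$. Since $\rr$ is a Codazzi tensor on the unit sphere,
$$\bn_1\bn_1\rr_{ii}=\bn_i\bn_i\rr_{11}+\rr_{ii}-\rr_{11}\leq\rr_{ii}-\lambda .$$
Concavity of $\log\det$ then gives $\bn_1\bn_1\log S_n\leq n-\lambda\mathcal H$. Write $F:=su=s^{-a}S_n^{-\beta}$, where $a=(n+2)\beta-1$. Using $|\bn s|\leq R_+$, we obtain
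\begin{align*}
\partial_t\rr_{11}&=-\bn_1\bn_1F-F\leq-F\,\bn_1\bn_1\log F\\
&=F\big(a\bn_1\bn_1\log s+\beta\bn_1\bn_1\log S_n\big)\leq F\big(C(1+\lambda)-\beta\lambda\mathcal H\big).
\end{align*}
As $\mathcal H\geq(\lambda/S_n)^{1/(n-1)}$, it follows that $\lambda\leq C(1+t^{-(n-1)})$. Thus \eqref{e: flow} is uniformly parabolic on $[\delta/2,t_0]$. It is concave in $\bn^2s$, so the Krylov and Schauder estimates \cite{K} bound all derivatives on $[\delta,t_0]$.
\end{proof}

By these lemmas, the solution starting from a smooth $K$ can be continued until $r_-(K_t)\to0$. This happens at a time $T(K)$, which is finite by comparison with a ball.

\begin{theorem}\label{thm: semiflow}
The maps $K\mapsto T(K)\in(0,\infty)$ and $(K,t)\mapsto K_t\in\cb$ have unique continuous extensions to $\cb$ and to $\{(K,t):K\in\cb,\ 0\leq t<T(K)\}$. They have the following properties.
\begin{enumerate}
\item If $K\subseteq L$, then $T(K)\leq T(L)$ and $K_t\subseteq L_t$.
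\item If $A\in GL(N)$, then $T(AK)=|\det A|^{2\beta}T(K)$ and $(AK)_{|\det A|^{2\beta}t}=AK_t$.
\item $K_t\subseteq K$, $T(K_t)=T(K)-t$ and $(K_t)_{t'}=K_{t+t'}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Smooth bodies are dense in $\cb$ and satisfy (1)--(3). Thus, for smooth bodies and $\lambda\geq1$,
\begin{equation}\label{e: sandwich}
K'\subseteq\lambda K''\quad\Longrightarrow\quad T(K')\leq\lambda^\gamma T(K''),\qquad K'_t\subseteq\lambda K''_{\lambda^{-\gamma}t}.
\end{equation}
Hence $\log T$ extends continuously to $\cb$. Given $K\in\cb$ and $t_0<T(K)$, choose a smooth $L\subset\operatorname{int}K$ with $T(L)>t_0$. On $[0,t_0]$, all smooth solutions starting near $K$ contain $L_{t_0}$ and lie in a fixed ball. The bound of Lemma \ref{lem: upper} is integrable in $t$, so these solutions are equicontinuous in time. By \eqref{e: sandwich}, the map $(K',t)\mapsto K'_t$ is then uniformly continuous for smooth $K'$ near $K$ and $t\in[0,t_0]$. So it extends, and (1)--(3) pass to the limit.
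\end{proof}

We record three consequences. By (3), $V(K_t)$ is strictly decreasing. Comparison with a ball gives $r_-(K_t)^\gamma\leq\gamma(T(K)-t)$, so $r_-(K_t)\to0$. Finally, by (1) and (2),
\begin{equation}\label{e: touch}
T(K)=T(L)\quad\Longrightarrow\quad s_K-s_L\text{ vanishes somewhere on }\sn .
\end{equation}

We shall use the rescaled flow
$$\Phi_\tau(K):=e^\tau K_{t(\tau)},\qquad t(\tau):=\frac{1-e^{-\gamma\tau}}{\gamma}.$$
It commutes with $SL(N)$ and fixes $B$. For smooth bodies it solves
\begin{equation}\label{e: normalized}
\partial_\tau s=s-s\,\ca^\beta .
\end{equation}
If a solution $\{K_t\}$ has final time $T=1/\gamma$, we call $\hat K_\tau:=e^\tau K_{t(\tau)}$ a \emph{normalized solution}. It is defined up to $\tau=+\infty$ and satisfies $T(\hat K_\tau)=1/\gamma=T(B)$ and $\hat K_{\tau+h}=\Phi_h(\hat K_\tau)$.

\begin{lemma}[Smoothing near the ball]\label{lem: smoothing}
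If $K^j\to B$ in $\cb$, then $\Phi_1(K^j)$ is smooth for large $j$ and converges to $B$ in the $C^\infty$ topology.
\end{lemma}
\begin{proof}
Let $t_1:=t(1)$, and let $K$ be smooth and close to $B$ in $\cb$. Then $K_t$ is close to the shrinking ball on $[0,t_1]$. In particular, $1/s-1/r_-(K)\geq c>0$ on $[t_1/2,t_1]$. Lemmas \ref{lem: upper} and \ref{lem: lower} bound $u$ above and below on that interval. Lemma \ref{lem: principal} then bounds $\rr^{-1}$ and all derivatives of $s$ at time $t_1$, independently of $K$. By continuity, the same bounds hold for all $K\in\cb$ near $B$. Since $\Phi_1(K^j)\to B$ in $\cb$, the lemma follows.
\end{proof}

\section{The volume product and the choice of the origin}
We use three classical results, for which \cite[Chapter 10]{Sch} is a general reference. Here $S_K$ is the surface area measure of $K$, which depends weakly continuously on $K$, and $\sigma$ is the Lebesgue measure on $\sn$.

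\begin{thmA}[John's Lemma]
Every convex body has a linear image $K$ such that $x_0+B\subseteq K\subseteq x_0+NB$ for some $x_0$.
\end{thmA}
\begin{thmA}[Blaschke--Santal\'o inequality]
If the centroid of $K$ is the origin, then $M(K)\leq\omega^2$.
\end{thmA}
\begin{thmA}[Characterization of ellipsoids]
If $K\in\cb$ and $dS_K=c\,s_K^{-n-2}d\sigma$ for a constant $c>0$, then $K$ is an ellipsoid centered at the origin.
\end{thmA}
The last statement is the classification of closed affine spheres, in the form given by Petty \cite{P}; the required regularity of $K$ is supplied by Caffarelli \cite{C}. We also note that $K^\circ$ contains the ball of radius $1/r_+(K)$ and a point of norm $1/r_-(K)$. Hence
\begin{equation}\label{e: cone}
V(K^\circ)\geq c_n\,r_+(K)^{-n}\,r_-(K)^{-1}.
\end{equation}

To $K\in\cb$ we associate two probability measures on $\sn$,
$$d\mu_K:=\frac{s\,dS_K}{NV(K)},\qquad d\nu_K:=\frac{s^{-N}d\sigma}{NV(K^\circ)}.$$
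With $\alpha:=\beta/(1+\beta)$, we measure their discrepancy by
$$D(K):=\sup_{\varphi\in C(\sn),\ \varphi>0}\ \frac{\int\varphi\,d\nu_K}{\left(\int\varphi^{1/\alpha}d\mu_K\right)^{\alpha}}-1\ \in[0,\infty].$$
For smooth $K$, the number $1+D(K)$ is a normalized $L_q$-affine surface area with $q<-N$; compare the semicontinuity results of Ludwig \cite{L}.

\begin{lemma}[Properties of $D$ and $M$]\label{lem: D}
\leavevmode
\begin{enumerate}
\item $D$ is lower semicontinuous and $GL(N)$-invariant.
\item If $D(K)=0$, then $K$ is a centered ellipsoid.
\item $1+D(K)\geq\big(M(K)/(N^N\omega^2)\big)^{\alpha/N}$.
\item If $M(K^j)$ is bounded, there are $A_j\in GL(N)$ such that a subsequence of $A_jK^j$ converges in $\cb$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) $D$ is a supremum of continuous functions of $K$. The measures $\mu_{AK}$ and $\nu_{AK}$ are the images of $\mu_K$ and $\nu_K$ under the same homeomorphism $z\mapsto A^{-T}z/|A^{-T}z|$.

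(2) If $D(K)=0$, the supremum is attained at $\varphi=1$. The first variation there gives $\mu_K=\nu_K$, and the characterization of ellipsoids applies.

(3) We may assume that $K$ is as in John's Lemma. Then
$$NV(K)=\int(s-\langle x_0,z\rangle)\,dS_K\geq S_K(\sn),$$
that is, $\int s^{-1}d\mu_K\leq1$. Choosing $\varphi=s^{-\alpha}$ and applying Jensen's inequality, we get
$$1+D(K)\geq\frac{\int s^{-N-\alpha}d\sigma}{\int s^{-N}d\sigma}\geq\left(\frac1{N\omega}\int s^{-N}d\sigma\right)^{\alpha/N}=\left(\frac{V(K^\circ)}{\omega}\right)^{\alpha/N}.$$
It remains to use $V(K)\leq N^N\omega$.

(4) In the same position, $r_+(K)\leq2N$ and $V(K^\circ)\leq M(K)/\omega$. So \eqref{e: cone} bounds $r_-(K)$ from below, and Blaschke's selection theorem applies.
\end{proof}

For smooth solutions, the first assertion of the next lemma is due to Stancu \cite{S}.

\begin{lemma}[Growth of the volume product]\label{lem: monotone}
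Along every solution, $M(K_t)$ is non-decreasing. If $D(K_t)>\delta$ for all $t\in[t_1,t_2]$, then
\begin{equation}\label{e: growth}
\log\frac{M(K_{t_2})}{M(K_{t_1})}\geq\delta\log\frac{V(K_{t_1})}{V(K_{t_2})}.
\end{equation}
If $M(K_{t_1})=M(K_{t_2})$ for some $t_1<t_2$, then $K_{t_1}$ is a centered ellipsoid.
\end{lemma}
\begin{proof}
For a smooth solution,
$$\frac d{dt}\log V(K_t)=-N\int u\,d\mu,\qquad\frac d{dt}\log V(K_t^\circ)=N\int u\,d\nu .$$
The density $f:=d\nu/d\mu$ is a constant multiple of $\ca$. Two applications of H\"older's inequality give
$$\frac{\int u\,d\nu}{\int u\,d\mu}=\frac{\int f^{1+\beta}d\mu}{\int f^\beta d\mu}\geq\|f\|_{L^{1+\beta}(\mu)}\geq1+D .$$
Thus $\frac d{dt}\log M\geq-D\,\frac d{dt}\log V$, which proves the first two assertions for smooth solutions.

A general solution is a uniform limit of smooth ones on $[t_1,t_2]$, so monotonicity persists. The set $\{D>\delta\}$ is open. If it contains the compact curve $\{K_t\}_{[t_1,t_2]}$, it eventually contains the approximating curves, and \eqref{e: growth} passes to the limit. Finally, if $K_{t_1}$ is not a centered ellipsoid, then $D(K_t)>\delta$ for some $\delta>0$ and all $t$ near $t_1$. Since $V(K_t)$ decreases strictly, $M(K_{t_2})>M(K_{t_1})$.
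\end{proof}

\begin{lemma}[Limit shape modulo $SL(N)$]\label{lem: shape}
Let $\hat K_\tau$ be a normalized solution, considered on a half-line $\tau\geq0$ or $\tau\leq0$ on which $M(\hat K_\tau)$ is bounded. Then there are $A_\tau\in SL(N)$ such that $A_\tau\hat K_\tau\to B$ in $\cb$ as $|\tau|\to\infty$.
\end{lemma}
\begin{proof}
Let $|\tau_j|\to\infty$. By Lemma \ref{lem: D}, along a subsequence $A_j\hat K_{\tau_j}\to L\in\cb$ with $A_j\in GL(N)$. Since $|\det A_j|^{2\beta}\to\gamma T(L)>0$, we may assume that $A_j\in SL(N)$ and $T(L)=1/\gamma$. Then $A_j\hat K_{\tau_j+1}\to\Phi_1(L)$. As $M(\hat K_\tau)$ is monotone and bounded, $M(\Phi_1(L))=M(L)$. By Lemma \ref{lem: monotone}, $L$ is a centered ellipsoid, and its volume is $\omega$ because $T(L)=T(B)$. The sequence $\tau_j$ was arbitrary, so the distance from $B$ to the $SL(N)$-orbit of $\hat K_\tau$ tends to zero.
\end{proof}

\begin{theorem}\label{thm: dichotomy}
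If $M(K_t)$ is bounded on $[0,T)$, then it increases to $\omega^2$. Otherwise the solution is of type \textup{(b)}.
\end{theorem}
\begin{proof}
After a dilation we may assume $T=1/\gamma$, so the first claim follows from Lemma \ref{lem: shape}. Suppose that $M(K_t)\to\infty$. For large integers $k$, let $t_k$ be the first time at which $\log M(K_t)=k$. By Lemma \ref{lem: D}(3), $D(K_t)>ce^{\alpha k/N}$ on $[t_k,t_{k+1}]$, with $c>0$ independent of $k$. Then \eqref{e: growth} yields
$$\log\frac{V(K_{t_k})}{V(K_{t_{k+1}})}\leq c^{-1}e^{-\alpha k/N}.$$
The right-hand side is summable, so the nested bodies $K_t$ converge to a body of positive volume. The origin lies on its boundary because $r_-(K_t)\to0$.
\end{proof}

We now choose the origin. A topological selection of initial data for a Gauss curvature type flow was used, for a different problem, by Guang, Li and Wang \cite{GLW}.

\begin{theorem}\label{thm: origin}
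Every convex body $K$ has an interior point $x$ such that $M$ is bounded along the solution starting from $K-x$. The same statement holds with $(K-x)^\circ$ in place of $K-x$.
\end{theorem}
\begin{proof}
Suppose that there is no such point. For $x\in\operatorname{int}K$, let $t_x\geq0$ be the first time at which $M((K-x)_t)\geq2\omega^2$. At that time the body is not a centered ellipsoid. By Lemma \ref{lem: monotone}, $M((K-x)_t)>2\omega^2$ for $t>t_x$, while $M((K-x)_t)<2\omega^2$ for $t<t_x$. Together with Theorem \ref{thm: semiflow}, this shows that $t_x$ is continuous in $x$.

Let $g(x)$ be the centroid of $(K-x)_{t_x}$. The map $g$ is continuous, and it has no zero by the Blaschke--Santal\'o inequality. For $x$ near $\partial K$, \eqref{e: cone} gives $t_x=0$, so $g(x)=c_K-x$, where $c_K$ is the centroid of $K$. Extend $g$ to $\mathbb R^{N}\setminus\operatorname{int}K$ by this formula; it still has no zero. However, $x\mapsto x+g(x)$ is a bounded continuous map of $\mathbb R^N$ to itself, so it has a fixed point by Brouwer's theorem. This is a contradiction.

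For the second statement, repeat the argument with $\big(((K-x)^\circ)_t\big)^\circ$ in place of $(K-x)_t$, recalling that $M(L^\circ)=M(L)$.
\end{proof}

\section{Convergence to an ellipsoid}\label{sec: conv}
It remains to remove the linear maps from Lemma \ref{lem: shape} and to find the rate. The linearization of \eqref{e: normalized} at $s=1$ is $\cl:=\beta(\bar\Delta+2N)$, where $\bar\Delta$ is the Laplacian of $\sn$. On spherical harmonics of degree $k$ it acts as multiplication by $\ell_k:=\beta(2n+2-k(k+n-1))$. In particular,
$$\ell_0=\gamma,\quad\ell_1=(n+2)\beta,\quad\ell_2=0,\quad\ell_3=-(n+4)\beta,\quad\ell_4=-2(n+5)\beta .$$
Let $\Pi_k$ be the projection onto these harmonics, $\Pi_+:=\Pi_0+\Pi_1$ and $\Pi_-:=I-\Pi_+-\Pi_2$. On $X:=C^{2,1/2}(\sn)$ we use the norm
$$\|v\|:=\sum_{k=0}^2\|\Pi_kv\|_{L^2}+\sup_{m=0,1,2,\dots}e^{-m\ell_3}\|e^{m\cl}\Pi_-v\|_{C^{2,1/2}}.$$
It is equivalent to the usual norm because $e^{\cl}:L^2\to X$ is bounded, and it satisfies
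$$\|e^\cl\Pi_+v\|\geq e^{\ell_1}\|\Pi_+v\|,\qquad\|e^\cl\Pi_-v\|\leq e^{\ell_3}\|\Pi_-v\|.$$
When working with even functions we replace $\ell_3$ by $\ell_4$, both in the definition and in this inequality.

For a smooth body with $s_K=1+v$, write $\mathcal F_\tau(v):=s_{\Phi_\tau(K)}-1$. By the implicit function theorem in the parabolic H\"older space on $\sn\times[0,2]$, the solution of \eqref{e: normalized} depends smoothly on $v$ near $0\in X$. Hence, for small $v,v'$ and $0\leq\tau\leq2$,
\begin{equation}\label{e: taylor}
\|\mathcal F_\tau(v)-\mathcal F_\tau(v')-e^{\tau\cl}(v-v')\|\leq C(\|v\|+\|v'\|)\,\|v-v'\|.
\end{equation}
Moreover $\mathcal F_\tau(0)=0$, and the interior Schauder estimates give
\begin{equation}\label{e: schauder}
\|\mathcal F_\tau(v)\|_{C^k}\leq C_k\|v\|\qquad\text{for }1\leq\tau\leq2 .
\end{equation}

In the next proof, the action of $SL(N)$ eliminates the neutral modes. The remaining modes are compared in the manner of Merle and Zaag \cite{MZ}.

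\begin{lemma}[Exponential convergence]\label{lem: exp}
Under the assumptions of Lemma \ref{lem: shape}, $\hat K_\tau$ is smooth for large $|\tau|$, and there is $A\in SL(N)$ such that, for large $|\tau|$ and all $k$,
$$\|s_{A\hat K_\tau}-1\|_{C^k}\leq C_ke^{\ell\tau}.$$
Here $\ell=\ell_3$ if $\tau\to+\infty$ and $\ell=\ell_1$ if $\tau\to-\infty$. For origin-symmetric solutions, $\ell_3$ can be replaced by $\ell_4$.
\end{lemma}
\begin{proof}
Below, $j$ is an integer in the half-line with $|j|$ large. By Lemmas \ref{lem: shape} and \ref{lem: smoothing}, $\hat K_j$ is smooth and $A_j\hat K_j\to B$ in $C^\infty$ for suitable $A_j\in SL(N)$.

\emph{Step 1: choice of $A_j$.} For a symmetric traceless matrix $Q$, put $G_K(Q):=\Pi_2s_{e^QK}$. Recall that $s_{e^QK}(z)=s_K(e^Qz)$, with $s_K$ extended homogeneously. The derivative of $G_B$ at $0$ is the isomorphism $Q\mapsto\langle Qz,z\rangle$. By the inverse function theorem there is $\eta>0$ with the following property: if $s_K$ is close to $1$ in $C^4$, then $G_K$ has exactly one zero $Q(K)$ with $|Q(K)|\leq\eta$, and $|Q(K)|\leq C\|\Pi_2s_K\|$. After replacing $A_j$ by $e^{Q(A_j\hat K_j)}A_j$, the functions $v_j:=s_{A_j\hat K_j}-1$ satisfy
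$$\Pi_2v_j=0,\qquad v_j\to0\text{ in }C^\infty .$$
These properties are unaffected if each $A_j$ is multiplied on the left by a rotation.

Consider the polar decomposition $A_{j+1}A_j^{-1}=O_je^{Q_j}$. Rotating the $A_j$ successively, in order of increasing $|j|$, we arrange that $O_j=I$. Both $A_j\hat K_{j+1}=\Phi_1(A_j\hat K_j)$ and $A_{j+1}\hat K_{j+1}$ tend to $B$, so $Q_j\to0$. Uniqueness of the zero gives $Q_j=Q(A_j\hat K_{j+1})$. By \eqref{e: taylor},
\begin{equation}\label{e: Q}
|Q_j|\leq C\|\Pi_2\mathcal F_1(v_j)\|\leq C\|v_j\|^2 .
\end{equation}
Since $\mathcal F_1(v_j)$ is bounded in $C^4$, we have $\|v_{j+1}-\mathcal F_1(v_j)\|\leq C|Q_j|$. Therefore
$$\|v_{j+1}-e^\cl v_j\|\leq C\|v_j\|^2 .$$

\emph{Step 2: decay of $v_j$.} Let $x_j:=\|\Pi_+v_j\|$ and $y_j:=\|\Pi_-v_j\|$, so that $\|v_j\|=x_j+y_j\to0$. The last inequality shows that
\begin{align}
x_j\geq y_j\quad&\Longrightarrow\quad x_{j+1}\geq(e^{\ell_1}-Cx_j)x_j\geq x_j\geq y_{j+1},\label{e: unstable}\\
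x_j\leq y_j\quad&\Longrightarrow\quad y_{j+1}\leq(e^{\ell_3}+Cy_j)y_j\leq y_j.\label{e: stable}
\end{align}

Suppose that $j\to+\infty$. If $x_j>y_j$ for some large $j$, then \eqref{e: unstable} gives $x_i\geq x_j>0$ for all $i\geq j$, which is impossible. So \eqref{e: stable} applies for all large $j$. It follows that $y_j$ decays geometrically. Hence $\prod(1+Cy_j)$ converges, and $\|v_j\|\leq2y_j\leq Ce^{\ell_3j}$.

Suppose that $j\to-\infty$. If $x_j<y_j$ for some $j$ with $|j|$ large, then \eqref{e: unstable} forces $x_i<y_i$ for all $i\leq j$. Then \eqref{e: stable} gives $y_i\geq y_j>0$ for these $i$, which is impossible. So \eqref{e: unstable} always applies, and as before $\|v_j\|\leq2x_j\leq Ce^{\ell_1j}$.

\emph{Step 3: conclusion.} By \eqref{e: Q}, $A_j$ converges to some $A\in SL(N)$, with $|A_j-A|\leq Ce^{2\ell j}$. As $v_j$ is bounded in $C^4$, we obtain $\|s_{A\hat K_j}-1\|\leq Ce^{\ell j}$. Now \eqref{e: schauder} gives the claim. For an origin-symmetric solution all the functions above are even, so the argument applies with $\ell_4$ in place of $\ell_3$.
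\end{proof}

\noindent\textbf{Proof of the main theorem.} After a dilation, $T=1/\gamma$. If $M(K_t)$ is unbounded, the solution is of type (b) by Theorem \ref{thm: dichotomy}. If it is bounded, then $M(K_t)\leq\omega^2$ by the same theorem, and Lemma \ref{lem: exp} applies. Put $E:=A^{-1}B$. Then $\|s_{\hat K_\tau}-s_E\|_{C^k}\leq C_ke^{\ell_3\tau}$. In particular $V(\hat K_\tau)=\omega+O(e^{\ell_3\tau})$, so the same estimate holds for $\tilde K_{t(\tau)}$. Since
$$e^{-\gamma\tau}=\gamma(T-t),\qquad-\frac{\ell_3}{\gamma}=\frac{n+4}{2n+2},\qquad-\frac{\ell_4}\gamma=\frac{n+5}{n+1},$$
the solution is of type (a). Theorem \ref{thm: origin} provides the required translate of an arbitrary body. If $K_0$ is origin-symmetric, so is each $K_t$. Then $M(K_t)\leq\omega^2$ by the Blaschke--Santal\'o inequality, and we may use $\ell_4$.

It remains to prove that the exponents are optimal. For $k=3$, let $\Gamma$ be the symmetry group of a regular simplex with vertices $e_0,\dots,e_N\in\sn$, and let $Y:=\sum_i\langle e_i,z\rangle^3$. For $k=4$, let $\Gamma$ be the symmetry group of the cube $[-1,1]^N$, and let $Y:=\sum_iz_i^4-\frac3{N+2}$. In both cases $Y$ is a non-zero $\Gamma$-invariant harmonic of degree $k$. There is none of degree $1,\dots,k-1$, because $\Gamma$ acts irreducibly and, for the cube, contains $-I$.

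For small $\varepsilon>0$ take $s_{K_0}=c_\varepsilon(1+\varepsilon Y)$, where $c_\varepsilon=1+O(\varepsilon)$ is chosen so that $T=1/\gamma$. The solution is $\Gamma$-invariant, so its centroid stays at the origin. It is therefore of type (a), and $E=B$. Let $v_j:=s_{\hat K_j}-1$ and $y_j:=\|\Pi_-v_j\|=\|v_j-\Pi_0v_j\|$. By \eqref{e: touch}, $v_j$ vanishes somewhere, so $\|v_j\|\leq Cy_j$. Induction using \eqref{e: taylor} gives $y_{j+1}\leq(e^{\ell_k}+Cy_j)y_j$, and hence $\|v_j\|\leq C\varepsilon e^{\ell_kj}$ for all $j\geq0$, with $C$ independent of $\varepsilon$. Applying $\Pi_k$ in \eqref{e: taylor} and summing, we find
$$\|e^{-\ell_kj}\Pi_kv_j-c_\varepsilon\varepsilon Y\|\leq C\varepsilon^2 .$$
So $\|\Pi_kv_j\|\geq ce^{\ell_kj}$ for some $c>0$ if $\varepsilon$ is small. Passing from $\hat K_j$ to $\tilde K_{t(j)}$ multiplies this component by a factor tending to $1$. Thus neither exponent can be increased. \qed

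\medskip
By \cite{S}, the polar bodies of a smooth solution of \eqref{e: flow} solve the expanding flow $\partial_ts=s\,\ca^{-\beta}$. The main theorem and the second part of Theorem \ref{thm: origin} therefore have the following consequence. For each $\beta>0$, every smooth convex body has a translate which expands to infinity in finite time under this flow and, rescaled to fixed volume, converges smoothly to a centered ellipsoid.

We close this section with the uniqueness of the translate in the plane.

\begin{theorem}\label{thm: plane}
If $n=1$ and $K$ is smooth, there is exactly one $x\in\operatorname{int}K$ such that the solution starting from $K-x$ is of type \textup{(a)}.
\end{theorem}
\begin{proof}
Suppose that $x\neq x'$ both have this property. Dilate each of $K-x$ and $K-x'$ so that its final time is $1/\gamma$, and let $w(\theta,\tau)$ be the difference of the support functions of the two normalized solutions. Then
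$$w_\tau=aw_{\theta\theta}+bw$$
with smooth coefficients and $a>0$. The function $w(\cdot,0)$ is not identically zero, and it is a multiple of $s_K$ plus a linear function. Up to sign it is sublinear on $\mathbb R^2$, so it changes sign at most twice on the circle. By Sturm's theorem \cite{An}, the same is true of $w(\cdot,\tau)$ for all $\tau$.

The difference of the support functions of two distinct centered ellipses of equal area changes sign four times. Hence the two limit ellipses coincide, and after a linear map both are $B$. By Lemma \ref{lem: exp}, $w\to0$, $a\to\beta$ and $b\to4\beta$ exponentially, together with all derivatives.

We now use the classical Dirichlet quotient. Put $J:=\int w^2/a$. While $J>0$, put $q:=J^{-1}\int w_\theta^2$ and $R:=aw_{\theta\theta}+qw$. Since $\int Rw/a=0$,
\begin{align*}
Jq'&=-2\int\frac{R^2+(b-4\beta)Rw}{a}+q\int\frac{a_\tau w^2}{a^2}\\
&\leq J\Big(\tfrac12\|b-4\beta\|_\infty^2+q\,\|a_\tau/a\|_\infty\Big).
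\end{align*}
So $q$ is bounded. Then $(\log J)'$ is bounded below, and $J$ never vanishes. Consequently the functions $w/\|w\|_{L^2}$ are bounded in $H^1$, hence precompact in $C^0$. Every function in their closure is non-zero and changes sign at most twice, so it is not orthogonal to all of $1,\cos\theta,\sin\theta$. Therefore $m:=\|\Pi_+w\|_{L^2}\geq c\|w\|_{L^2}>0$.

Two integrations by parts show that $\Pi_+(w_\tau-\cl w)=o(\|w\|_{L^2})$ as $\tau\to\infty$. Thus $m'\geq(\ell_1-o(1))m$, which contradicts $w\to0$.
\end{proof}

\section{Ancient solutions}
An ancient solution is a family $\{K_t\}_{(-\infty,T)}\subset\cb$ with $(K_t)_{t'}=K_{t+t'}$ and $T(K_t)=T-t$.

\begin{lemma}[Uniqueness]\label{lem: ancient unique}
Up to linear maps and translations in time, there is at most one ancient solution other than the shrinking centered ball. It can be taken to be $O(n)$-invariant.
\end{lemma}
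\begin{proof}
Translate time so that $T=1/\gamma$. The normalized solution is defined for all $\tau\in\mathbb R$, and $M$ is bounded on $\tau\leq0$ by monotonicity. By Lemma \ref{lem: exp}, the solution is smooth and, after a linear map, $v(\tau):=s_{\hat K_\tau}-1$ satisfies $\|v(\tau)\|\leq Ce^{\ell_1\tau}$ as $\tau\to-\infty$. By \eqref{e: taylor},
$$v(\tau+h)=e^{h\cl}v(\tau)+O(e^{2\ell_1\tau}),\qquad0\leq h\leq1 .$$
Sum these errors from $-\infty$, using that $e^\cl$ does not increase the norm on the range of $\Pi_2+\Pi_-$. We obtain a vector $\xi\in\mathbb R^N$ such that
\begin{equation}\label{e: xi}
(I-\Pi_0)v(\tau)=e^{\ell_1\tau}\langle\xi,\cdot\,\rangle+O(e^{2\ell_1\tau}).
\end{equation}

We claim that $\xi$ determines the solution. Let $v,v'$ have the same $\xi$, and put $w_j:=v(j)-v'(j)$ and $m_j:=\|(I-\Pi_0)w_j\|$. By \eqref{e: touch}, $w_j$ vanishes somewhere, so $\|w_j\|\leq Cm_j$. For $j$ sufficiently negative, \eqref{e: taylor} then gives
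$$m_{j+1}\leq(e^{\ell_1}+Ce^{\ell_1j})\,m_j .$$
Hence $e^{-\ell_1j}m_j\leq Ce^{-\ell_1i}m_i$ for all $i\leq j$. By \eqref{e: xi}, the right-hand side tends to zero as $i\to-\infty$. So $w_j=0$ for all sufficiently negative $j$, which proves the claim.

The value $\xi=0$ corresponds to the ball. Orthogonal maps act on $\xi$ in the usual way. A dilation of $\{K_t\}$, followed by the time translation restoring $T=1/\gamma$, shifts $\tau$, and so multiplies $\xi$ by an arbitrary positive number. Thus all solutions with $\xi\neq0$ are equivalent, and each is invariant under the orthogonal maps fixing $\xi$.
\end{proof}

\begin{lemma}[Existence]\label{lem: ancient exist}
There is an ancient solution of type \textup{(b)}.
\end{lemma}
\begin{proof}
Let $K^j:=B+x_j$, where $x_j\neq0$ and $x_j\to0$. By Jensen's inequality $M(K^j)>\omega^2$, so the solution starting from $K^j$ is of type (b). Let $t_j$ be the time at which $M(K^j_t)=2\omega^2$. Theorem \ref{thm: semiflow} gives $T(K^j)\to1/\gamma$ and $\liminf t_j\geq1/\gamma$. Hence $T(K^j_{t_j})\to0$.

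By Lemma \ref{lem: D}(4), along a subsequence $A_jK^j_{t_j}\to L_0\in\cb$. Continuity of $T$ forces $d_j:=|\det A_j|^{2\beta}\to\infty$. The solutions
$$L^j_t:=A_jK^j_{t_j+t/d_j}$$
are therefore defined from the times $-d_jt_j\to-\infty$ onward.

Fix $t<0$. Then $M(L^j_t)\leq2\omega^2$, and $T(L^j_t)=T(L_0^j)-t$ is bounded in $j$. The function $V^{2\beta}/T$ is continuous and $GL(N)$-invariant, so it is bounded on $\{M\leq2\omega^2\}$ by Lemma \ref{lem: D}(4). Hence $V(L^j_t)$ is bounded. The bodies $L^j_t\supseteq L^j_0$ also contain a fixed centered ball, so they lie in a compact subset of $\cb$. A diagonal subsequence converges at every negative integer time. By Theorem \ref{thm: semiflow}, the limits lie on an ancient solution through $L_0$. It is of type (b) because $M(L_0)=2\omega^2$.
\end{proof}

Lemmas \ref{lem: ancient unique} and \ref{lem: ancient exist} together prove the theorem on ancient solutions.

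\end{document}
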